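\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm,amscd}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Homotopical localizations and rational spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Homotopical localization functors $L_f$ send products of rational Eilenberg--Mac Lane spaces to spaces of the same kind. We determine what they do to an arbitrary simply connected rational space $X$, with no finiteness assumption on $X$ or on $f$. The space $L_fX$ is always simply connected. It is either $X$ itself or an explicit modification of a Postnikov section of $X$ in two consecutive degrees, and we give a necessary and sufficient condition for such a modification to occur. We deduce that localizations do not preserve rational spaces: there is a simply connected rational space, with six non-zero homotopy groups, one of whose localizations has an infinite cyclic homotopy group. This cannot happen for formal spaces of finite type.
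\end{abstract}

\maketitle

\section{Introduction}

A basic problem in the theory of homotopical localization is the \textit{preservation problem}: which classes of spaces are stable under all localization functors? Recall that, for a map $f$, a space $Z$ is \textit{$f$-local} if $\Map(f,Z)$ is a weak equivalence, and that every space $X$ has a universal map $X\to L_fX$ to an $f$-local space \cite{B94}, \cite{DF96}. Postnikov sections, homology localizations and the plus construction all arise in this way. Dror Farjoun proved that $H$-spaces, loop spaces and products of abelian Eilenberg--Mac Lane spaces are preserved by every $L_f$, and raised the corresponding question for other classes, such as simply connected spaces and nilpotent spaces; see \cite{DF96} and the survey \cite{C00}. Ivanov and Kadantsev recently showed that nilpotent groups are not preserved \cite{IK26}. Here we settle the case of the preservation problem that belongs to rational homotopy theory. A simply connected space is \textit{rational} if its homotopy groups are $\Q$-vector spaces.

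\begin{question}\label{q:main}
Let $X$ be a simply connected rational space and let $f$ be any map. Is $L_fX$ simply connected? Is it rational?
\end{question}

Both answers are positive when $X$ is a product of Eilenberg--Mac Lane spaces, that is, a rational $H$-space \cite[Chapter 4]{DF96}, \cite{CRT16}. Localizations of rational spectra are also rational \cite{CG05}. These results rest on the preservation of module structures, which a general rational space does not have. To our knowledge, both parts of Question \ref{q:main} were open in general.

We answer the question by listing all the localizations of $X$. Write $P_n$ for the $n$-th Postnikov section. Fix an integer $n\geq 2$ and a $\Q$-subspace $W\subseteq \pi_nX$, and let
$$k\in H^{n+1}(P_{n-1}X;\pi_nX/W)$$
be the image of the $k$-invariant of $X$. Let $X_W\to P_{n-1}X$ be the principal fibration classified by $k$. Thus $X_W$ is the rational space obtained from $P_nX$ by killing $W$. More generally, given a homomorphism of abelian groups $e:E\to \pi_nX/W$, define $X_{W,e}$ by the fiber sequence
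\begin{equation}\label{eq:def}
X_{W,e}\longrightarrow P_{n-1}X\times K(E,n+1)\xrightarrow{\ k-e_*\iota\ }K(\pi_nX/W,n+1),
\end{equation}
where $\iota$ is the fundamental class. There are canonical maps $X\to X_W\to X_{W,e}$. The composite is an isomorphism on $\pi_i$ for $i<n$, and
$$\pi_nX_{W,e}\cong\coker e,\qquad \pi_{n+1}X_{W,e}\cong\ker e,\qquad \pi_iX_{W,e}=0\ \text{ for } i>n+1.$$
An abelian group $E$ is \textit{reduced} if it has no non-zero divisible subgroup, or equivalently if $\Hom(\Q,E)=0$. Our first result is the following classification.

\begin{theorem}\label{thm:class}
Let $X$ be a simply connected rational space and let $\eta:X\to Y$ be a map that is not a weak equivalence. The following are equivalent:
\begin{enumerate}
\item There is a map $f$ such that $\eta$ is equivalent to $X\to L_fX$.
\item The map $\eta$ is equivalent to $X\to X_{W,e}$ for some $n\geq2$, some subspace $W\subseteq\pi_nX$ and some homomorphism $e:E\to\pi_nX/W$, with $E$ reduced, such that
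\begin{enumerate}
\item[(a)] $\Hom(E,\ker e)=0$, and
\item[(b)] for every map $g:X\to X_W$, the homomorphism $\pi_n(g)$ vanishes on $W$, and the induced endomorphism $\varphi$ of $\pi_nX/W$ satisfies $\varphi e=e\psi$ for some $\psi\in\End(E)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The only maps that appear in (2) are maps between rational spaces, so in examples the conditions can be checked on minimal models. The first half of Question \ref{q:main} is answered at once.

\begin{corollary}\label{cor:sc}
Every localization of a simply connected rational space $X$ is simply connected. If $L_fX$ has infinitely many non-zero homotopy groups, then $X\simeq L_fX$.
\end{corollary}

The second half has a negative answer.

\begin{theorem}\label{thm:example}
There is a simply connected rational space $X$, with $\dim_\Q\pi_*X=6$, and there are maps $f$ and $f'$ such that
$$\pi_{119}(L_{f}X)\cong\Q/\Z\qquad\text{and}\qquad\pi_{120}(L_{f'}X)\cong\Z.$$
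Consequently, for no subring $\Lambda\neq\Z$ of $\Q$ is the class of simply connected $\Lambda$-local spaces preserved by all localizations.
\end{theorem}

The difficulty in Theorem \ref{thm:class} is that nothing is known in advance about $Y=L_fX$, not even that it is nilpotent. Our main tool is the evaluation map $\A\to Y$ of Gottlieb's theory \cite{G69}, where $\A$ is the identity component of the monoid of self-maps of $Y$. We control the fundamental group through the local systems of a fiberwise Postnikov tower with rational fibers. This shows that $\A\to Y$ is a mod $p$ homology equivalence for every $p$, so that the completion of $Y$ is a loop space. A lemma of Bousfield then splits the completion into Eilenberg--Mac Lane spaces, and the arithmetic square shows that at most one of them is non-trivial.

Section 2 collects the preliminaries, and Theorem \ref{thm:class} is proven in section 3. In section 4 we deduce Theorem \ref{thm:example}, using a rigid Sullivan algebra of Arkowitz and Lupton \cite{AL00}, and we show that formal spaces of finite type have only rational localizations.

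\section{Homotopical preliminaries}

Mapping spaces, fibers and limits are understood in the homotopy invariant sense. We write $[U,Z]=\pi_0\Map_*(U,Z)$ for the set of \textit{pointed} homotopy classes, and $\Map(U,Z)_g$ for the component of $g$. A space is \textit{$n$-truncated} if its homotopy groups vanish above degree $n$. We write $S^i_\Q$ for the rationalized $i$-sphere, so that $S^1_\Q$ is a mapping telescope of circles and $\Sigma S^i_\Q\simeq S^{i+1}_\Q$.

\subsection{Localization maps}

\begin{definition}
Let $\eta:X\to Y$ be a map. A space $Z$ is \textit{$\eta$-local} if $\eta^*:\Map(Y,Z)\to\Map(X,Z)$ is a weak equivalence. We call $\eta$ a \textit{localization map} if $Y$ is $\eta$-local.
\end{definition}

Every map $X\to L_fX$ is a localization map. Conversely, a localization map $\eta$ is equivalent to $X\to L_\eta X$. So condition (1) of Theorem \ref{thm:class} says exactly that $\eta$ is a localization map.

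The class of $\eta$-local spaces is closed under retracts and homotopy limits \cite[1.A.8]{DF96}. In particular, it is closed under $\Map(U,-)$, under $\Map_*(U,-)$ and under passage to components. If $\eta$ is pointed and $Z$ is pointed and $\eta$-local, then $\Map_*(Y,Z)\to\Map_*(X,Z)$ is a weak equivalence as well.

If $\eta$ is a localization map and $X$ is connected, then $Y$ is connected. Indeed, a retraction $r$ of $Y$ onto the component containing $\eta(X)$ satisfies $r\eta=\eta$, and hence $r\simeq \mathrm{id}_Y$.

\subsection{Rationalization and completion}

Nilpotent spaces are connected by convention. For a nilpotent space $Z$ we write $Z_\Q$ for the rationalization and $\widehat Z=\prod_pZ^\wedge_p$ for the product of the $p$-completions. A map is a \textit{torsion equivalence} if it induces an isomorphism on $H_*(-;\F_p)$ for every prime $p$. We use the following standard facts, none of which needs a finite type hypothesis; see \cite{BK72} and \cite{B75}.
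\begin{itemize}
\item A nilpotent space $Z$ is rational if and only if $Z\to *$ is a torsion equivalence, if and only if $\Map(-,Z)$ inverts rational homology equivalences.
\item The map $Z\to\widehat Z$ is a torsion equivalence, and $\Map(-,\widehat Z)$ inverts torsion equivalences. If $Z$ is simply connected, then so is $\widehat Z$, and $\Omega\widehat Z\simeq\widehat{\Omega Z}$.
\item If $Z$ is simply connected, rational and $n$-truncated, then every component of $\Map_*(U,Z)$ is nilpotent, rational and $n$-truncated. This follows by induction on the Postnikov tower of $Z$.
\item If $Z$ is simply connected and rational, then $\Omega Z$ is a product of Eilenberg--Mac Lane spaces, since its Hurewicz map is injective \cite[Appendix]{MM65}.
\end{itemize}
We also need the following two theorems.

\begin{theorem}[Arithmetic square, \cite{DDK77}]\label{thm:square}
For every nilpotent space $Z$, the following square is a homotopy pullback:
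$$\begin{CD} Z@>>>\widehat Z\\ @VVV @VVV\\ Z_\Q@>>>(\widehat Z)_\Q.\end{CD}$$
\end{theorem}

\begin{theorem}[Bousfield's key lemma, {\cite[Section 5]{B94}}, {\cite[Chapter 4]{DF96}}]\label{thm:key}
Let $U$ be a pointed connected space and let $Z$ be a simply connected space such that $\Map_*(U,\Omega^2Z)$ is contractible. Then every pointed map $U\to\Omega Z$ extends, up to homotopy, over the infinite symmetric product $SP^\infty U$.
\end{theorem}

\subsection{Rational covers}

For a pointed connected space $Z$, let $DZ$ be the localization of $Z$ with respect to $S^2_\Q\to *$. Define the \textit{rational cover} $RZ$ by the fiber sequence
$$RZ\longrightarrow Z\longrightarrow DZ.$$

\begin{lemma}\label{lem:cover}
Let $Z$ be a pointed connected space.
\begin{enumerate}
\item The space $RZ$ is simply connected and rational.
\item If $U$ is simply connected and rational, then $\Map_*(U,DZ)$ is contractible. Hence $\Map_*(U,RZ)\simeq\Map_*(U,Z)$, and $\pi_iRZ\cong[S^i_\Q,Z]$ for $i\geq2$.
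\item If $Z$ is nilpotent and $F$ is the base component of the fiber of $Z\to\widehat Z$, then $F$ is nilpotent and rational, and $\pi_iF\cong\pi_iRZ$ for $i\geq 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A nullification functor annihilates the fiber of its own coaugmentation \cite[1.H.2]{DF96}, so $D(RZ)$ is contractible. Discrete spaces, the spaces $K(\pi,1)$ and the spaces $K(\F_p,i)$ are all local with respect to $S^2_\Q\to*$. Hence every map from $RZ$ to one of them is null. So $RZ$ is simply connected and has the mod $p$ homology of a point for every $p$.

(2) The space $\Map_*(S^i_\Q,DZ)$ is contractible for $i\geq2$, and $U$ can be built from these spheres by wedges, mapping cones and a sequential colimit.

(3) By Theorem \ref{thm:square}, $F$ is a component of the fiber of $Z_\Q\to(\widehat Z)_\Q$, so it is nilpotent and rational. Since $\Map_*(S^i_\Q,\widehat Z)$ is contractible, $\pi_iF\cong[S^i_\Q,F]\cong[S^i_\Q,Z]$.
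\end{proof}

In the next lemma only $\Omega Z$, and not $Z$, is assumed to be local. This will allow us to apply it to the classifying space of a local monoid.

\begin{lemma}\label{lem:loops}
Let $\eta$ be a map and let $Z$ be a pointed connected space such that $\Omega Z$ is $\eta$-local.
\begin{enumerate}
\item The space $\Omega RZ$ is $\eta$-local.
\item If $\pi_{m+1}RZ\neq0$, then $H_i(\eta;\Q)$ is an isomorphism for all $i\leq m$.
\item If $Z$ is simply connected, then $\Omega^2\widehat Z$ is $\eta$-local.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The space $\Map_*(S^1_\Q,Z)$ is the limit of a tower of copies of $\Omega Z$, so it is $\eta$-local. By Lemma \ref{lem:cover}(2), the map
$$\Omega RZ\simeq\Map_*(S^1_\Q,RZ)\longrightarrow\Map_*(S^1_\Q,Z)$$
is an isomorphism on $\pi_i$ for all $i\geq1$. It therefore identifies $\Omega RZ$ with a component of an $\eta$-local space.

(2) The space $K(\Q,m)$ is a retract of $\Omega RZ$, hence $\eta$-local. This means that $H^i(\eta;\Q)$ is an isomorphism for $i\leq m$.

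(3) Let $M$ be the mapping cone of $S^1\to S^1_\Q$. The space $\Map_*(M,Z)$ is the fiber of $\Map_*(S^1_\Q,Z)\to\Omega Z$, so it is $\eta$-local. Since $M$ is rationally acyclic, Theorem \ref{thm:square} gives $\Map_*(M,Z)\simeq\Map_*(M,\widehat Z)$. Since $\Map_*(S^1_\Q,\widehat Z)$ is contractible, $\Map_*(M,\widehat Z)\simeq\Omega^2\widehat Z$.
\end{proof}

\section{Localizations of simply connected rational spaces}

Throughout this section $X$ is a simply connected rational space. Theorem \ref{thm:class} is the combination of the following two propositions.

\begin{proposition}\label{prop:shape}
Let $\eta:X\to Y$ be a localization map that is not a weak equivalence. Then $\eta$ is equivalent to $X\to X_{W,e}$ for some $n\geq 2$, some subspace $W\subseteq\pi_nX$ and some $e:E\to\pi_nX/W$ with $E$ reduced.
\end{proposition}

\begin{proposition}\label{prop:criterion}
If $E$ is reduced, then $X\to X_{W,e}$ is a localization map if and only if conditions \textup{(a)} and \textup{(b)} of Theorem \ref{thm:class} hold.
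\end{proposition}

We prove Proposition \ref{prop:shape} through five lemmas. Fix a pointed localization map $\eta:X\to Y$ that is not a weak equivalence, and write ``local'' for ``$\eta$-local''. Put $R=RY$ and $G=\pi_1Y$, and let $C$ be the mapping cone of $\eta$. By Lemma \ref{lem:cover}(2), $\eta$ lifts to a map $X\to R$.

The space $R$ has only finitely many non-zero homotopy groups. Otherwise Lemma \ref{lem:loops}(2), applied to $Z=Y$, would show that $\eta$ is a rational homology equivalence. Then $X$ would be local, and there would be a map $r:Y\to X$ with $r\eta\simeq\mathrm{id}_X$. From $\eta r\eta\simeq\eta$ we would get $\eta r\simeq\mathrm{id}_Y$, contrary to our assumption on $\eta$.

If $R$ is contractible, then $\eta$ is null, and so is $\mathrm{id}_Y$. This is the case $n=2$, $W=\pi_2X$, $E=0$ of Proposition \ref{prop:shape}. So from now on we assume that there is a largest integer $n\geq 2$ with
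$$\pi_nR\neq0.$$

Let $\A=\Map(Y,Y)_{\mathrm{id}}$. This space is local. It is also a connected monoid, so $\A\simeq\Omega B\A$ with $B\A$ simply connected. Restriction along $\eta$ is a weak equivalence $\A\simeq\Map(X,Y)_\eta$, which commutes with evaluation at the base point.

We use the following observation twice.
\begin{equation}\label{eq:product}
\parbox{0.85\textwidth}{If $j\geq2$ and $Z$ is simply connected and $j$-truncated, then every map $S^j_\Q\vee X\to Z$ extends over $S^j_\Q\times X$.}
\end{equation}
Indeed, the obstructions lie in the groups $H^{i+1}(S^j_\Q\wedge X;\pi_iZ)$ with $i\leq j$, and $S^j_\Q\wedge X$ is $(j+1)$-connected.

\begin{lemma}\label{lem:homology}
The map $H_i(\eta;\Q)$ is an isomorphism for $i\leq n$. In particular, $\widetilde H_i(C;\Q)=0$ for $i\leq n$, and $H_1(G;\Q)=0$.
\end{lemma}

\begin{proof}
Choose an essential map $v:S^n_\Q\to R$. By \eqref{eq:product}, $v$ and the lift of $\eta$ extend to a map $S^n_\Q\times X\to R$. Composing with $R\to Y$ and taking the adjoint gives a pointed map $S^n_\Q\to\Map(X,Y)_\eta\simeq\A$. Its evaluation in $[S^n_\Q,Y]\cong\pi_nR$ is $v$. Hence
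$$\pi_{n+1}R(B\A)\cong[S^{n+1}_\Q,B\A]\cong[S^n_\Q,\A]\neq0.$$
Now apply Lemma \ref{lem:loops}(2) to $Z=B\A$.
\end{proof}

We turn to the fundamental group. Let
$$Y=Y_n\longrightarrow Y_{n-1}\longrightarrow\cdots\longrightarrow Y_1=DY$$
be the Moore--Postnikov tower of $Y\to DY$, with structure maps $q_j:Y\to Y_j$. Each $Y_j$ has fundamental group $G$, and the fiber of $Y_j\to DY$ is $P_jR$. By Lemma \ref{lem:cover}(2),
\begin{equation}\label{eq:tower}
\Map_*(U,P_jR)\simeq\Map_*(U,Y_j)
\end{equation}
for every simply connected rational space $U$. The fibration $Y_j\to Y_{j-1}$ has fiber $K(\pi_jR,j)$, and it is principal if $G$ acts trivially on $\pi_jR$. Under the bijection $\pi_jR\cong[S^j_\Q,Y_j]$, this action is the usual action of $\pi_1Y_j$ on pointed homotopy classes.

\begin{lemma}\label{lem:trivial}
The group $G$ acts trivially on $\pi_jR$ for every $j$.
\end{lemma}

\begin{proof}
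Let $T_j$ be the fiber of $\Map(Y,Y_j)\to\Map(X,Y_j)$ over $q_j\eta$, with base point $q_j$. The space $T_n$ is contractible. We argue by descending induction. Suppose that $2\leq j\leq n$ and that $\pi_iT_j=0$ for all $i\geq1$. We show that $G$ acts trivially on $\pi_jR$ and that $\pi_iT_{j-1}=0$ for all $i\geq1$.

By the hypothesis, the restriction
$$\Map(Y,Y_j)_{q_j}\longrightarrow\Map(X,Y_j)_{q_j\eta}$$
induces a weak equivalence of universal covers. Let $v:S^j_\Q\to P_jR$ be a pointed map. By \eqref{eq:product}, there is a pointed map $S^j_\Q\to\Map(X,Y_j)_{q_j\eta}$ whose evaluation is the image of $v$ in $[S^j_\Q,Y_j]$. Since $S^j_\Q$ is simply connected, this map lifts to $\Map(Y,Y_j)_{q_j}$. We obtain a map
$$S^j_\Q\times Y\longrightarrow Y_j$$
that restricts to $v$ on the first factor and to $q_j$ on the second. Its restriction to $S^j_\Q\times\gamma$, for a loop $\gamma$ in $Y$, is a free homotopy from $v$ to itself along which the base point traces $q_j\gamma$. Hence $G$ fixes $v$.

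It follows that $Y_j$ is the fiber of a map $Y_{j-1}\to K(\pi_jR,j+1)$. This gives a fiber sequence
$$T_j\longrightarrow T_{j-1}\longrightarrow\Map_*(C,K(\pi_jR,j+1)).$$
For $i\geq1$, the $i$-th homotopy group of the base is $\widetilde H^{j+1-i}(C;\pi_jR)$. It vanishes by Lemma \ref{lem:homology}, because $j\leq n$ and $\pi_jR$ is a $\Q$-vector space. Hence $\pi_iT_{j-1}=0$.
\end{proof}

\begin{lemma}\label{lem:simple}
The space $Y$ is simple, $G$ is an abelian torsion group, and evaluation at the base point induces a weak equivalence $\widehat\A\simeq\widehat Y$. Moreover, $\pi_iR\A=0$ for $i>n$.
\end{lemma}

\begin{proof}
We first show, by induction on $j$, that $G$ fixes the class $x_j=[q_j\eta]\in[X,Y_j]$. For $j=1$ this set has one element.

Suppose that $G$ fixes $x_{j-1}$. By Lemma \ref{lem:trivial}, the fibration $Y_j\to Y_{j-1}$ is principal. So the group $H=H^j(X;\pi_jR)$ acts transitively on the set of elements of $[X,Y_j]$ lying over $x_{j-1}$. The stabilizer $S$ of $x_j$ is the image of a homomorphism
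$$\pi_1\big(\Map_*(X,Y_{j-1}),q_{j-1}\eta\big)\longrightarrow H.$$
By \eqref{eq:tower}, the source is the fundamental group of a nilpotent rational space. Thus $S$ is divisible, and $H/S$ is a $\Q$-vector space.

The actions of $H$ and $G$ on $[X,Y_j]$ commute, because multiplying a free homotopy by a pointed map $X\to K(\pi_jR,j)$ does not change the track of the base point. The equation $\gamma\cdot x_j=u_\gamma\cdot x_j$ therefore defines a homomorphism $G\to H/S$, $\gamma\mapsto u_\gamma$. It is trivial since $H_1(G;\Q)=0$. So $G$ fixes $x_j$.

For $j=n$ we find that $G$ fixes $[\eta]\in[X,Y]$. The bijection $[Y,Y]\cong[X,Y]$ is $G$-equivariant, so $G$ fixes $[\mathrm{id}_Y]$. Hence $G$ acts trivially on all homotopy groups of $Y$, including $\pi_1Y$. So $Y$ is simple and $G$ is abelian, and $G\otimes\Q=H_1(G;\Q)=0$.

The fiber $\Phi$ of the evaluation $\A\simeq\Map(X,Y)_\eta\to Y$ is the union of the components of $\Map_*(X,Y)$ in the $G$-orbit of $[\eta]$. It is therefore a single component of $\Map_*(X,Y)\simeq\Map_*(X,R)$, so it is nilpotent, rational and $n$-truncated. By the Serre spectral sequence, $\A\to Y$ is a torsion equivalence. Both spaces are nilpotent, so $\widehat\A\simeq\widehat Y$. Finally, for $i>n$ both $[S^i_\Q,\Phi]$ and $[S^i_\Q,Y]\cong\pi_iR$ vanish, and hence so does $[S^i_\Q,\A]\cong\pi_iR\A$.
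\end{proof}

\begin{lemma}\label{lem:completion}
The completion $\widehat Y$ is an Eilenberg--Mac Lane space $K(A,n+1)$, where possibly $A=0$.
\end{lemma}

\begin{proof}
Put $Z=\widehat{B\A}$, so that $\Omega Z\simeq\widehat\A\simeq\widehat Y$. By Lemma \ref{lem:loops}(3), the space $\Omega^2Z$ is local. Since $Y\to\widehat Y$ and $X\to *$ are torsion equivalences,
$$\Map_*(\widehat Y,\Omega^2Z)\simeq\Map_*(Y,\Omega^2Z)\simeq\Map_*(X,\Omega^2Z)\simeq *.$$
By Theorem \ref{thm:key}, $\widehat Y$ is a retract of $SP^\infty\widehat Y$. Its Hurewicz map is thus split injective, and
$$\widehat Y\simeq\prod_{j\geq1}K(A_j,j),\qquad A_j=\pi_j\widehat Y.$$

We claim that for every pointed map $w:Y\to\A$, the composite $Y\to\A\to\widehat\A$ is null. The adjoint $\Sigma X\to B\A$ of $w\eta$ lifts to $R(B\A)$, so $w\eta$ factors through $\Omega R(B\A)$. This space is local by Lemma \ref{lem:loops}(1), and $\A$ is local too. It follows that $w$ itself factors through $\Omega R(B\A)$. The latter is a nilpotent rational space, so its map to $\widehat\A$ is null. This proves the claim.

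Now consider the composite
$$\epsilon_j:Y\longrightarrow\widehat Y\longrightarrow K(A_j,j)\longrightarrow\widehat Y\simeq\widehat\A,$$
where the last two maps are the projection and the inclusion of a factor. We show that $\epsilon_j$ lifts to $\A$ whenever $j\neq n+1$.

Let $j\leq n$. The map $X\to\widehat Y$ is null, so the class of $Y\to K(A_j,j)\to K(A_j\otimes\Q,j)$ vanishes on $X$. By Lemma \ref{lem:homology}, it vanishes on $Y$. Hence the composite of $\epsilon_j$ with $\widehat\A\to(\widehat\A)_\Q$ is null, and $\epsilon_j$ lifts to $\A$ by Theorem \ref{thm:square}.

Let $j\geq n+2$. By Lemmas \ref{lem:cover}(3) and \ref{lem:simple}, the fiber of $\A\to\widehat\A$ has no homotopy above degree $n$. So $\A\to\widehat\A$ is a weak equivalence on $(n+1)$-connected covers, and already the map $K(A_j,j)\to\widehat\A$ lifts to $\A$.

By the claim, $\epsilon_j$ is null for $j\neq n+1$. Since $[\widehat Y,\widehat\A]\cong[Y,\widehat\A]$, the map $\widehat Y\to K(A_j,j)\to\widehat Y$ is then null. It induces the identity on $A_j$, so $A_j=0$.
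\end{proof}

\begin{lemma}\label{lem:groups}
The space $Y$ is simply connected and $(n+1)$-truncated. The map $\pi_i(\eta)$ is bijective for $i<n$ and surjective for $i=n$.
\end{lemma}

\begin{proof}
Let $F$ be the fiber of $Y\to\widehat Y\simeq K(A,n+1)$. It is connected and $\pi_1F\cong G$. By Lemma \ref{lem:cover}(3), $F$ is rational and $n$-truncated. So the torsion group $G$ is a $\Q$-vector space, that is, $G=1$. The long exact sequence now shows that $Y$ is $(n+1)$-truncated, that $\pi_iY$ is a $\Q$-vector space for $i<n$, and that $\pi_nY$ is divisible. By Lemma \ref{lem:homology} and the rational Whitehead theorem, $\pi_i(\eta)$ is bijective for $i<n$.

Put $T=\pi_nY$ and $M=\pi_{n+1}Y$. The group $M$ is reduced, because $\Hom(\Q,M)$ is a quotient of $[S^{n+1}_\Q,Y]\cong\pi_{n+1}R=0$. The group $H_{n+1}(K(T,n))$ is zero. The group $H_{n+2}(K(T,n))$ is $T/2T=0$ if $n\geq3$. If $n=2$, it is Whitehead's group $\Gamma(T)$, which is divisible because its generators satisfy $\gamma(mt)=m^2\gamma(t)$. In both cases $H^{n+2}(K(T,n);M)=0$. So the $(n-1)$-connected cover of $Y$ has trivial $k$-invariant, and there is a map $K(T,n)\to Y$ inducing the identity on $\pi_n$.

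The image of $\pi_n(\eta)$ is divisible, so it has a complement $T_0$ in $T$. The space $C$ is $(n-1)$-connected, with $\pi_nC\cong T_0$. The composite
$$Y\longrightarrow C\longrightarrow K(T_0,n)\longrightarrow K(T,n)\longrightarrow Y$$
induces on $\pi_n$ the projection onto $T_0$. It is null on $X$, and hence null. Therefore $T_0=0$.
\end{proof}

In the next two proofs we write $B=P_{n-1}X$ and $V=\pi_nX/W$. The pair $(X_W,X)$ is $n$-connected, and $H_{n+1}(X_W,X)\cong\pi_{n+1}(X_W,X)\cong W$. So a map from $X$ to a simply connected $n$-truncated space extends over $X_W$ if and only if it kills $W$.

\begin{proof}[Proof of Proposition \ref{prop:shape}]
Let $W$ be the kernel of $\pi_nX\to\pi_nR$. Then $\eta$ factors as $X\to X_W\to R\to Y$. By Lemma \ref{lem:groups}, the fiber of $X_W\to Y$ is an Eilenberg--Mac Lane space $K(E,n)$. Applying $[S^n_\Q,-]$ gives an exact sequence
$$0=\pi_{n+1}R\longrightarrow\Hom(\Q,E)\longrightarrow V\longrightarrow\pi_nR.$$
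The last map is injective, so $E$ is reduced.

Since $Y$ is simply connected, $X_W$ is the fiber of a map $Y\to K(E,n+1)$. Together with $Y\to P_{n-1}Y\simeq B$, this gives a map
$$Y\longrightarrow B\times K(E,n+1)$$
whose pullback to $B\times *$ is $X_W\to B$. It is therefore a principal fibration with fiber $K(V,n)$. It is classified by an element of
$$H^{n+1}(B\times K(E,n+1);V)\cong H^{n+1}(B;V)\oplus\Hom(E,V)$$
whose first component is $k$. Calling the second component $-e$, we obtain an equivalence $Y\simeq X_{W,e}$ under $X$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
Write $Y=X_{W,e}$, and let $\eta$ be the composite of the canonical maps $q:X\to X_W$ and $s:X_W\to Y$. Let $r:Y\to B$ and $\iota\in H^{n+1}(Y;E)$ be the two projections in \eqref{eq:def}, so that $r^*k=e_*\iota$. The space $X_W$ is the fiber of $\iota:Y\to K(E,n+1)$. Hence $\pi_{n+1}(Y,X_W)\cong E$, and the boundary map to $\pi_nX_W=V$ is $\pm e$.

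The pair $(Y,X)$ is $n$-connected, and the triple $(Y,X_W,X)$ gives an exact sequence
$$0\longrightarrow W\longrightarrow\pi_{n+1}(Y,X)\longrightarrow E\longrightarrow0.$$
Since $Y$ is $(n+1)$-truncated, obstruction theory shows that every non-empty fiber of $\Map_*(Y,Y)\to\Map_*(X,Y)$ is equivalent to the discrete set
$$H^{n+1}(Y,X;\pi_{n+1}Y)\cong\Hom(\pi_{n+1}(Y,X),\ker e)\cong\Hom(E,\ker e).$$
The last isomorphism holds because $\ker e$ is reduced. The fiber over $\eta$ is non-empty. So $\eta$ is a localization map if and only if (a) holds and every map $X\to Y$ extends over $Y$ up to homotopy. We assume (a), and show that this extension property is equivalent to (b).

Suppose that the extension property holds, and let $g:X\to X_W$ be a map. Choose $F:Y\to Y$ with $F\eta\simeq sg$. The map $s_*:[S^n_\Q,X_W]\to[S^n_\Q,Y]$ is injective, since $\Hom(\Q,E)=0$. The subspace $W\subseteq[S^n_\Q,X]$ is killed by $\eta$, hence by $sg$, hence by $g$. Thus $g\simeq\bar gq$ for some $\bar g:X_W\to X_W$, and $\varphi=\pi_n(\bar g)$. The maps $Fs$ and $s\bar g$ agree on $X$. They are homotopic, because the only obstruction lies in
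$$H^{n+1}(X_W,X;\pi_{n+1}Y)\cong\Hom(W,\ker e)=0.$$
We obtain a self-map of the pair $(Y,X_W)$. The endomorphism $\psi$ that it induces on $\pi_{n+1}(Y,X_W)\cong E$ satisfies $\varphi e=e\psi$. This proves (b).

Conversely, suppose that (b) holds. If $V=0$, then $E=0$ by (a), and $\eta$ is the Postnikov section $X\to B$, which is a localization map. So assume that $V\neq0$.

We first show that $H_n(\eta;\Z)$ is an isomorphism. Let $h:\pi_nX\to H_nX$ be the Hurewicz map. Each $\chi\in\Hom(H_nX,V)$ defines a map $X\to K(V,n)\to X_W$ that induces $\chi h$ on $\pi_n$. By (b), $\chi h(W)=0$ for all $\chi$. Hence $h(W)=0$, and $h$ induces a map $\bar h:V\to H_nX$. By (b) again, $\chi\bar he=e\psi_\chi$ for some $\psi_\chi\in\End(E)$, which is unique by (a). So $\chi\mapsto\psi_\chi$ is a homomorphism from a $\Q$-vector space to the reduced group $\End(E)$, and it must be zero. Thus $\chi\bar he=0$ for all $\chi$, which means that $\bar he=0$. We have shown that $h$ vanishes on the kernel of $\pi_n(\eta)$. By the relative Hurewicz theorem, $H_n(\eta;\Z)$ is an isomorphism.

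Now let $\alpha:X\to Y$ be any map, and put $u=\alpha^*\iota$. Since $E$ is reduced, $\Hom(H_{n+1}X,E)=0$, and so $H^{n+1}(X;E)=\Ext(H_nX,E)$. Hence $u=\eta^*u'$ for some
$$u'\in\Ext(H_nY,E)\subseteq H^{n+1}(Y;E).$$
We have $e_*u'=0$, because $\Ext(H_nY,V)=0$. Therefore $(r\alpha)^*k=e_*u=0$, and $r\alpha$ lifts to a map $g:X\to X_W$. Let $\varphi$ and $\psi$ be given by (b). The map $g$ extends to a self-map of $X_W$. This self-map covers a map $g_0:B\to B$ with $g_0r\eta\simeq r\alpha$ and $g_0^*k=\varphi_*k$. Consider
$$(g_0r,\ \psi_*\iota+u'):Y\longrightarrow B\times K(E,n+1).$$
The obstruction to lifting this map to $Y$ is
$$r^*g_0^*k-e_*\psi_*\iota-e_*u'=\varphi_*(r^*k-e_*\iota)=0.$$
Let $F:Y\to Y$ be a lift. The maps $F\eta$ and $\alpha$ have homotopic projections to $B\times K(E,n+1)$, so they differ by the action of a class in $H^n(X;V)$. This class extends to $Y$, since $H_n(\eta;\Z)$ is an isomorphism and $V$ is divisible. Acting on $F$ by the extended class, we obtain an extension of $\alpha$.
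\end{proof}

This completes the proof of Theorem \ref{thm:class}, and with it the proof of Corollary \ref{cor:sc}.

\section{The preservation problem for rational spaces}

In this section we answer the second half of Question \ref{q:main}. The fiber sequence $X_W\to X_{W,e}\to K(E,n+1)$ shows that, for $E$ reduced, the space $X_{W,e}$ is rational if and only if $E=0$. Condition (b) forces the self-maps of $X$ to act on $E$. To find a non-rational localization we therefore need a rational space whose self-maps introduce no denominators.

Such spaces were constructed by Arkowitz and Lupton \cite{AL00}. We use one of their examples and include the short computation that we need. Let $\mathcal M$ be the minimal Sullivan algebra with generators $x_1,x_2,y_1,y_2,y_3,z$ of degrees $8,10,33,35,37,119$, and with differential
\begin{gather*}
dx_1=dx_2=0,\qquad dy_1=x_1^3x_2,\qquad dy_2=x_1^2x_2^2,\qquad dy_3=x_1x_2^3,\\
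dz=x_1^4w+x_1^{15}+x_2^{12},\qquad\text{where}\quad w=x_1^2y_2y_3-x_1x_2y_1y_3+x_2^2y_1y_2.
\end{gather*}
The identity $d(y_1y_2y_3)=x_1x_2w$ shows that $dw=0$, so that $d^2z=0$.

\begin{lemma}[\cite{AL00}]\label{lem:rigid}
Every endomorphism $\theta$ of the differential graded algebra $\mathcal M$ satisfies $\theta(z)\equiv\lambda z$ modulo decomposable elements, with $\lambda\in\{0,1\}$.
\end{lemma}

\begin{proof}
Each of the first five generators spans $\mathcal M$ in its degree. Hence $\theta(x_1)=ax_1$ and $\theta(x_2)=bx_2$ for some $a,b\in\Q$, and compatibility with $d$ gives
$$\theta(y_1)=a^3b\,y_1,\qquad\theta(y_2)=a^2b^2\,y_2,\qquad\theta(y_3)=ab^3\,y_3,\qquad\theta(w)=a^5b^5\,w.$$
Write $\theta(z)=\lambda z+u$ with $u$ decomposable. The product $y_1y_2y_3$ has degree $105$, and no monomial in $x_1$ and $x_2$ has degree $14$. So $u$ is linear in the $y_i$, and $du\in x_1x_2\,\Q[x_1,x_2]$. Comparing the coefficients of $x_1^4w$, $x_1^{15}$ and $x_2^{12}$ in the equation $\theta(dz)=\lambda\,dz+du$ gives
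$$\lambda=a^9b^5=a^{15}=b^{12}.$$
If $\lambda\neq0$, then $a^6=b^5$ and $b^{25}=a^{30}=b^{24}$. Thus $b=1$ and $\lambda=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $X$ be the simply connected rational space with minimal model $\mathcal M$. Its homotopy groups are $\Q$ in degrees $8,10,33,35,37,119$, and zero otherwise. Take $n=119$ and $W=0$, so that $X_W=X$.

A self-map of $X$ is represented by an endomorphism of $\mathcal M$, and its effect on homotopy groups is dual to the linear part of that endomorphism \cite[Section 15]{FHT01}. By Lemma \ref{lem:rigid}, it acts on $\pi_{119}X=\Q$ by $0$ or by $1$. So condition (b) holds for every $e$. By Theorem \ref{thm:class}, every homomorphism $e:E\to\Q$ with $E$ reduced and $\Hom(E,\ker e)=0$ gives a localization $X_{0,e}$ of $X$, with $\pi_{119}\cong\coker e$ and $\pi_{120}\cong\ker e$.

Taking for $e$ the inclusion $\Z\to\Q$ gives a localization with $\pi_{119}\cong\Q/\Z$.

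For the second localization, choose a non-zero element $\xi$ of the non-zero $\Q$-vector space $\Ext(\Q,\Z)$, and represent it by an extension
$$0\longrightarrow\Z\longrightarrow E\xrightarrow{\ e\ }\Q\longrightarrow0.$$
The composite of a non-zero homomorphism $\Q\to E$ with $e$ would be an automorphism of $\Q$, and the extension would split. So $E$ is reduced. In the exact sequence
$$0=\Hom(\Q,\Z)\longrightarrow\Hom(E,\Z)\longrightarrow\Hom(\Z,\Z)\longrightarrow\Ext(\Q,\Z),$$
the last map sends $1$ to $\xi$, which has infinite order. Hence $\Hom(E,\ker e)=0$, and we obtain a localization with $\pi_{120}\cong\Z$.

The last assertion of the theorem follows, because $X$ is $\Lambda$-local for every subring $\Lambda\subseteq\Q$, whereas $\Z$ is a $\Lambda$-module only for $\Lambda=\Z$.
\end{proof}

\begin{remark}
There are arbitrarily large torsion-free abelian groups $E$ with $\End(E)\cong\Z$ \cite{DG82}. Such a group is reduced, and every non-zero $e:E\to\Q$ satisfies $\Hom(E,\ker e)=0$. So the space $X$ above has a proper class of pairwise inequivalent localizations, and there is no bound on the cardinality of $\pi_{120}(L_fX)$.
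\end{remark}

At the opposite extreme, a space with enough self-maps has only rational localizations. A simply connected rational space of finite type has \textit{positive weights} if its minimal model has an additional grading that is preserved by the differential and is positive on the generators. Formal spaces have this property, by the bigraded model of Halperin and Stasheff \cite{HS79}.

\begin{corollary}
Let $X$ be a simply connected rational space of finite type with positive weights, for example a formal one. Then every localization of $X$ is equivalent to $X$ or to one of the spaces $X_W$. In particular, it is simply connected and rational.
\end{corollary}

\begin{proof}
Let $n$, $W$ and $e:E\to V=\pi_nX/W$ be as in Theorem \ref{thm:class}(2). We must show that $E=0$. If $V=0$, this follows from (a), so assume that $V\neq0$.

Let $S\subseteq\End(V)$ be the subring of those $\varphi$ for which $\varphi e=e\psi$ for some $\psi\in\End(E)$. By (a), $\psi$ is determined by $\varphi$, so $E$ is an $S$-module.

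Fix a prime $p$. Multiplication by $p^i$ in weight $i$ is an automorphism of the minimal model, so it is realized by a self-equivalence of $X$. Apply (b) to the composites of this equivalence and of its inverse with $X\to X_W$. We obtain a unit $\varphi$ of $S$ that is diagonalizable, with eigenvalues $p^{i_1},\dots,p^{i_m}$, where every $i_l\geq1$. The relation $\prod_l(\varphi-p^{i_l})=0$ shows that $\varphi^m\in pS$. So $p$ is a unit of $S$. This holds for every prime, and therefore $E$ is divisible. Since $E$ is reduced, $E=0$.
\end{proof}

\end{document}
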